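\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\def\ov#1{\overline{#1}}

\DeclareMathOperator{\SDS}{SDS}
\DeclareMathOperator{\WC}{WC}
\DeclareMathOperator{\As}{As}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Generic contact and the symmetry defect set]{Generic contact and the symmetry defect set of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
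\keywords{symmetry defect, Wigner caustic, multijet transversality, Thom--Boardman singularities.}
\subjclass[2020]{58K15, 14M10, 14B05, 14N15}

\begin{document}

\begin{abstract}
Let $X$ be a generic complete intersection of degrees at least $2\nu+3$. We prove that $X$ has generic contact, in the sense of Mather's theorem on projections, with any given family of smooth $N$-dimensional varieties depending on at most $\nu N+1$ parameters. This bound is asymptotically optimal up to a factor $2$. By the same method we show that, for degrees at least $7$ and in every dimension, the Wigner caustic of $X$ itself has only Thom--Boardman singularities outside $X$. We also count its cusps and nodes for a generic plane curve of degree $d\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Many objects of extrinsic geometry are discriminants which record the contact of a manifold $X$ with a family of test manifolds. Hyperplanes give the dual variety, and spheres give the evolute and the symmetry set. The reflections of $X$ in points give the Wigner caustic \cite{berry}, which is the main part of the symmetry defect set $\SDS(X)$ of \cite{jjr}. For a generic smooth embedding the singularities of these sets are controlled by the transversality theorems of Looijenga \cite{loo}, Montaldi \cite{mon} and Domitrz, Rios and Ruas \cite{drr}. Their proofs perturb the jets of $X$ independently at several points.

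An algebraic variety of fixed degree does not admit such perturbations. The smooth argument applies to $r$-jets at $s$ points only when the degree is large in terms of $r$ and $s$ (see \cite[Theorem 4.1.4]{glrs}), and the relevant $r$ and $s$ grow with the dimension. The versality criteria for projective hypersurfaces (see \cite[Section 3.3]{gls}) likewise need a degree which grows with the total Tjurina number. In bounded degree there are results for particular families and conditions: for hyperplanes in \cite{bru, ms}, and for bottlenecks and critical points of distance functions in \cite{deegh, glrs}.

For the symmetry defect set this difficulty was pointed out by Dias, Farnik and Jelonek \cite{dfj}. They replace the pair $(X,X)$ by a generic linear deformation $(G(X),H(X))$, to which Mather's theorem on generic projections \cite{math} applies; see also \cite{dj}. The resulting hypersurface is different from $\SDS(X)$. About $\SDS(X)$ itself it is known that its topological type is constant for generic complete intersections of a given multidegree \cite{jjr, jjr2}. These papers do not determine its singularities.

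Our main result is a counterpart of Mather's theorem in which the equations of $X$ are generic and the test family is arbitrary. As in \cite{math}, it concerns modular submanifolds of multijet spaces. These include the products of Thom--Boardman strata and of contact classes.

\vspace{2mm}

\noindent {\bf Theorem \ref{th_main}} {\it Let $\{Y_b\}_{b\in B}$ be a smooth algebraic family of $N$-dimensional locally closed subvarieties of $\PP^l$ with $\dim B\leq \nu N+1$, and let $W$ be a modular submanifold. If $X\subset\PP^l$ is a generic complete intersection of degrees $d_1,\ldots,d_c\geq 2\nu+3$, then the projection
$$\{(b,x):\ x\in Y_b\cap X\}\to B$$
is transverse to $W$.}

\vspace{2mm}

Thus the required degree depends only on the ratio $\dim B/N$, which is bounded in the classical examples. The conclusion is false for some families with $\dim B=(2\nu+1)N+3$ (Remark \ref{rem_opt}). For spheres and hyperplanes, degrees at least $2$ suffice (Theorem \ref{th_spheres}). For the Wigner caustic $\WC(X)$ we find that no linear deformation is needed:

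\vspace{2mm}

\noindent {\bf Theorem \ref{th_WC}} {\it Let $X^n\subset\C^N$, $n<N\leq 2n$, be a generic complete intersection of degrees at least $7$. Then $\WC(X)$ is an irreducible hypersurface. Outside $X$ it is the discriminant of a proper Thom--Boardman mapping, which is locally stable if $(2n,N)$ are nice dimensions. If $N=2n$, then $\SDS(X)$ is the union of $\WC(X)$, of $X$ and of the asymptotic spaces of $X$.}

\vspace{2mm}

We do not know the best constant here. The midpoint map of a generic cubic hypersurface in $\C^N$, $N\geq4$, is not a Thom--Boardman mapping (Remark \ref{rem_cubic}). For plane curves we treat all degrees $d\geq 3$, including the points of $\WC(X)$ which lie on $X$:

\vspace{2mm}

\noindent {\bf Theorem \ref{th_plane}} {\it Let $X\subset\C^2$ be a generic curve of degree $d\geq 3$ and let $m=d(d-1)$. Then $\SDS(X)$ consists of $X$, its $d$ asymptotes and the irreducible curve $\WC(X)$. The singularities of $\WC(X)$ are
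$$\kappa=\tfrac32\, m(m-3)\ \text{ cusps}\quad\text{and}\quad \delta=\tfrac12\, m(m-3)(m-6)\ \text{ nodes}.$$
It has degree $d(m-2)$ and genus $1+\frac12 m(2m-5)-d(m-2)$.}

\section{Symmetry defect set and modular submanifolds}

Let $X^n\subset\C^N$ be a smooth variety, $n<N\leq 2n$, and let $\Phi(x,y)=(x+y)/2$. Denote by $X^{(2)}$ the manifold of chords, i.e., of unordered pairs of distinct points of $X$. A chord is a critical point of $\Phi\colon X^{(2)}\to\C^N$ if and only if $T_xX+T_yX\neq\C^N$. The \emph{Wigner caustic} $\WC(X)$ is the closure of the set of midpoints of such chords. For $N=2n$ the \emph{symmetry defect set} $\SDS(X)$ is the bifurcation set of $\Phi\colon X\times X\to\C^{2n}$. It is the union of the set of critical values and the non-properness set of this mapping (see \cite[Section 3]{jjr2}).

Let $J^r(n,q)$, $r\geq1$, be the space of $r$-jets of germs $(\C^n,0)\to(\C^q,0)$. We use Mather's definition from \cite{math}, for multijets with a common target.

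\begin{definition}
A smooth locally closed algebraic subvariety $W\subset J^r(n,q)^s$ is modular if it is invariant under coordinate changes in the $s$ sources and in the common target, and if its tangent spaces are submodules of $J^r(n,q)^s$ over $\C[[x_1,\ldots,x_n]]^s$. A mapping $\pi\colon\cX^n\to B^q$ is transverse to $W$ if its multijet extension, defined on $s$-tuples of distinct points, is transverse to the manifold of multijets of type $W$ with a common target.
\end{definition}

Products of Thom--Boardman strata and products of contact classes are modular \cite{math, math2}. We call $\pi$ a \emph{Thom--Boardman mapping} if it is transverse to all products of Thom--Boardman strata. Thus the normal crossing condition is included. Finitely many of these products suffice. In the nice dimensions local stability also follows from transversality to modular submanifolds (see \cite[Theorem 3]{math} and its proof).

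Suppose that $\pi$ has a multijet $z\in W$ at an $s$-tuple $S\subset\pi^{-1}(b)$. Let $\theta(\pi)$ be the module of germs at $S$ of vector fields along $\pi$. Let $E\subset\theta(\pi)$ be the submodule of fields which vanish on $S$ and have their $r$-jet in $T_zW$. We define the \emph{normal module}
$$\cN=\theta(\pi)/\big(E+d\pi(\theta_{\cX})\big).$$
Since $W$ is invariant under target changes and $E$ is a module, we have $\pi^*\mm_b\cdot\theta(\pi)\subset E$. So $\cN$ is a module of finite length over the local rings of the fiber $\pi^{-1}(b)$, and there is a natural linear map $\omega\colon T_bB\to\cN$. The mapping $\pi$ is transverse to $W$ at $S$ if and only if $\omega$ is onto.

Now let $pr\colon\cY\to B$ be a smooth morphism of smooth varieties, with fibers $Y_b$ of dimension $N\geq 1$. Let $P$ be a finite-dimensional space of sections which generate a vector bundle of rank $p$ on $\cY$. A generic $f\in P$ is transverse to the zero section. We denote its zero set by $\cX_f$ and the projection by $\pi_f\colon\cX_f\to B$. The following reduction is modelled on Mather's proof.

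\begin{lemma}\label{lem_red}
Let $W$ be modular. Either $\pi_f$ is transverse to $W$ for generic $f$, or there exist a point $b\in B$, a complex submanifold $\Sigma\subset P$ of codimension at most $\dim B$, and a holomorphic family $S(f)\subset\pi_f^{-1}(b)$, $f\in\Sigma$, of $s$-tuples of type $W$, with the following property. For every $f\in\Sigma$ there is a surjective homomorphism $\phi\colon\cO_{Y_b,S(f)}^p\to\cN$ such that

(a) $\phi$ vanishes on $T_f\Sigma$ and on the partial derivatives of $f|_{Y_b}$,

(b) $\phi(P)\subset\omega(T_bB)\neq\cN$.

\noindent The same holds if transversality is considered only on a given Zariski open set of $s$-tuples in $\cY$.
\end{lemma}

\begin{proof}
The triples $(f,b,S)$ at which transversality fails form a constructible set. If it dominates $P$, then it has a holomorphic section $f\mapsto(b(f),S(f))$ over a small open subset of $P$. We may assume that $b(f)$ has constant rank, and we take for $\Sigma$ one of its fibers.

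Trivialize the bundle near $S$. For $\xi\in\cO_{\cY,S}^p$ choose a section $\Xi$ of $T\cY|_{\cX_f}$ with $df(\Xi)=-\xi$, and let $\phi(\xi)$ be the class of $d\,pr(\Xi)$ in $\cN$. Two choices of $\Xi$ differ by a field tangent to $\cX_f$, so $\phi$ is a well defined homomorphism. It is onto because $pr$ is a submersion. It factors through $\cO_{Y_b,S}^p$, and taking $\Xi$ tangent to the fibers we see that it kills the partial derivatives of $f|_{Y_b}$.

Let $\xi\in P$ and $f_\epsilon=f+\epsilon\xi$. Choose isomorphisms of germs $\iota_\epsilon\colon(\cX_f,S(f))\to(\cX_{f_\epsilon},S(f_\epsilon))$, holomorphic in $\epsilon$, with $\iota_0$ the identity. Their velocity $\Xi$ satisfies $df(\Xi)=-\xi$. In coordinates on $B$, the germs $pr\circ\iota_\epsilon-b(f_\epsilon)$ have their multijets in $W$. Differentiating we get $\phi(\xi)=\omega(db(\xi))$. This gives (b) and the rest of (a).
\end{proof}

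\section{Generic complete intersections have generic contact}\label{sec_main}

By a smooth family of subvarieties of $\PP^l$ we mean a locally closed subvariety $\cY\subset B\times\PP^l$ which is smooth over the smooth variety $B$.

\begin{theorem}\label{th_main}
Let $\{Y_b\}_{b\in B}$ be a smooth algebraic family of $N$-dimensional locally closed subvarieties of $\PP^l$ with $\dim B\leq \nu N+1$, and let $W$ be a modular submanifold. If $X\subset\PP^l$ is a generic complete intersection of degrees $d_1,\ldots,d_c\geq 2\nu+3$, then the projection $\{(b,x):\ x\in Y_b\cap X\}\to B$ is transverse to $W$.
\end{theorem}

By Lemma \ref{lem_red} we have to show that $P$ maps onto the normal module. Its length may be much larger than the degree, so interpolation does not help directly. Instead we truncate the module and look at the first order at which polynomials of degree $\nu$ fail to span it. At that order interpolation is still possible in degree $2\nu+3$, and we use it to show that the failure costs more than $\nu N+1$ conditions.

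Let $R_j$ denote the space of polynomials of degree at most $j$ in $x_1,\ldots,x_N$. Cases (ii) and (iii) below will be used in Section \ref{sec_WC}.

\begin{proposition}\label{prop_key}
Let $\Omega\subset\C^N$ be open and let $P$ be a finite-dimensional vector space with a linear map to $\cO(\Omega)^p$. Let $\Sigma\subset P$ be a complex submanifold of codimension $e$, and let $S(f)=(y_1(f),\ldots,y_s(f))$ be distinct points of $\Omega$ depending holomorphically on $f\in\Sigma$. Assume one of the following:

(i) the image of $P$ contains $R_{2\nu+3}^p$, and $e\leq\nu N+1$;

(ii) degrees are counted with $\deg x_N=2$, the image of $P$ contains $R_6^p$, and $e\leq N$;

(iii) $p=2c$, there is $\rho\neq0$ such that $S(f)\cap\rho S(f)=\emptyset$ and the image of $P$ contains $(g(x),g(\rho x))$ for all $g\in R_{17}^c$, and $e\leq N+1$.

\noindent Then for every $r$ there is $f\in\Sigma$ such that $P$ maps onto the quotient of $\cO_{\Omega,S(f)}^p$ by the submodule generated by $T_f\Sigma$, by $\partial_1f,\ldots,\partial_Nf$ and by the germs vanishing to order $r$ on $S(f)$.
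\end{proposition}

\begin{proof}
In cases (ii) and (iii) put $\nu=1$. The proof consists of five steps.

{\bf Step 1:} The truncated modules.

Let $\cO=\C[[x]]^s$ and let $\mm=\prod\mm_i$ be its radical. For $k=(k_1,\ldots,k_s)$ write $\mm^k=\prod\mm_i^{k_i}$ and $\mm^{k+1}=\mm\cdot\mm^k$. Given $f\in\Sigma$, we regard a function $g$ on $\Omega$ as the element $(g(y_i(f)+x))_i$ of $\cO$. In particular $f$ itself defines an element $F=F(f)\in\cO^p$. For $v=(v_i)\in(\C^N)^s$ let $\partial_v$ be the derivation of $\cO$ which differentiates the $i$-th factor in the direction $v_i$. For $\xi\in T_f\Sigma$ we have
\begin{equation}\label{eq_dF}
dF(\xi)=\xi+\partial_vF,\quad\text{where } v=dS(\xi).
\end{equation}
For $0\leq k_i\leq r$ put
$$T_k=\cO\cdot dF(T_f\Sigma)+\sum_j\cO\,\partial_jF+\mm^k\cO^p,\qquad M_k=\cO^p/T_k.$$
By (\ref{eq_dF}) the quotient in the statement is $M_{(r,\ldots,r)}$.

A constant vector $u\in\C^p$ defines subspaces $R_\nu u\subset\cO u\subset M_k$. We shrink $\Sigma$ and restrict $u$ to a small open subset of $\C^p$ so that, for every $k$, the dimensions of $M_k$, of $R_\nu u$ and of the $s$ local components of $\cO u$ do not depend on $(f,u)$. Then $u$ is nonzero in every nonzero local component of $M_k$. We call $k$ \emph{good} if $R_\nu u=\cO u$ in $M_k$. In this case $R_\nu^p$ maps onto $M_k$, because the vectors $u$ span $\C^p$.

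When $k$ is fixed we write $T=T_k$ and $M=M_k$, and we denote by $J\subset\cO$ the annihilator of $u\in M$.

{\bf Step 2:} Interpolation. Suppose that $k'$ is good, and that $k$ equals $k'$ or is obtained from it by raising one entry by $1$. We claim that
\begin{equation}\label{eq_onto}
P\to\cO^p/JT\quad\text{is onto.}
\end{equation}

We use the following fact. If $R_j^q$ maps onto a quotient $\cO^q/Q$, then the module $Q$ is generated by $Q\cap R_{j+1}^q$. Indeed, every monomial of degree greater than $j$ is divisible by a monomial of degree $j+1$, so every polynomial vector can be reduced to $R_j^q$ modulo these elements. In case (ii) the same argument works for $j=1$, and for $j=2$ it gives generators in $R_4^q$.

Let $T'$ and $J'$ correspond to $k'$. They are generated in degrees at most $\nu+1$. The quotients $T'/T$ and $J'/J$ are killed by one maximal ideal of $\cO$, so they are spanned over $\C$ by these generators. Hence $R_{\nu+1}^p$ maps onto $M$ and $R_{\nu+1}$ maps onto $\cO/J$. Therefore $T$ is generated in degrees at most $\nu+2$, or at most $4$ in case (ii). The module $T/JT$ is spanned by the products of these generators with $R_{\nu+1}$. This proves (\ref{eq_onto}) in cases (i) and (ii).

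In case (iii) we use an observation familiar from the theory of locally linearly dependent operators (cf. \cite{bs}). Let $u'\in\C^p$. Since $\dim\cO u$ is constant, each $g\in J$ extends to a family $g_\epsilon$ with $g_\epsilon(u+\epsilon u')=0$ in $M$. Differentiating we get $gu'\in\cO u$. Thus $J^2M=0$ and $J^3\cO^p\subset JT$. The ideal $J$ is generated by cubics and $R_2$ maps onto $\cO/J$, so $R_8$ maps onto $\cO/J^3$. The cubics in $J$ generate $J\cap\C[x]$, so we can choose a cubic $h\in J$ without zeros on $\rho S\cup\rho^{-1}S$. For $g=h(x/\rho)^3g_1(x)+h(x)^3g_2(x)$ with $g_1,g_2\in R_8^c$ we have
$$\big(g(x),g(\rho x)\big)\equiv\big(h(x/\rho)^3g_1(x),\ h(\rho x)^3g_2(\rho x)\big)\mod J^3\cO^p.$$
As $h(x/\rho)$ and $h(\rho x)$ are units of $\cO$, this proves (\ref{eq_onto}).

Taking $k=k'=(r,\ldots,r)$, we see that it suffices to prove that every $k$ is good. Suppose not, and fix a minimal $k$ which is not good. We discard the points with $k_i=0$. Then (\ref{eq_onto}) holds. By minimality, lowering any entry of $k$ changes $M$, that is,
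\begin{equation}\label{eq_top}
\mm_i^{k_i-1}M_i\neq0\quad\text{for every local component } M_i \text{ of } M.
\end{equation}
In particular $J\subset\mm$.

{\bf Step 3:} The motion of $T$ is $\cO$-linear.

The spaces $T/\mm^k\cO^p$ form a holomorphic subbundle of the trivial bundle over $\Sigma$ with fiber $\cO^p/\mm^k\cO^p$. Differentiating its sections in a direction $\xi\in T_f\Sigma$ we obtain a homomorphism of $\cO$-modules $D_\xi\colon T\to M$. It vanishes on $\mm^k\cO^p$ and satisfies
\begin{equation}\label{eq_D}
D_\xi(\partial_jF)=\partial_j\,dF(\xi),\qquad D_\xi(dF(\xi'))=D_{\xi'}(dF(\xi)),
\end{equation}
the latter by the symmetry of second derivatives. Put
$$U=\cO\cdot dF(T_f\Sigma)+\sum_j\mm\,\partial_jF+\mm^{k+1}\cO^p.$$
We have $JT\subset\mm T\subset U\subset T$. Write an element $t\in U$ as
$$t\equiv\sum_a g_a\,dF(\xi_a)+\zeta F\mod\mm^{k+1}\cO^p,$$
where $g_a\in\cO$ and $\zeta$ is a vector field with coefficients in $\mm$. For $t'\in T$ define
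$$\beta(t,t')=\sum_a g_aD_{\xi_a}(t')+\zeta t'\in M.$$
This is $\cO$-linear in $t'$, because $(\zeta g)t'\in T$ for $g\in\cO$. By (\ref{eq_D}) and the Leibniz rule, its values on the generators of $T$ are
\begin{equation}\label{eq_beta}
\beta(t,\partial_jF)=\partial_jt,\qquad\beta(t,dF(\xi'))=D_{\xi'}(t),\qquad\beta(t,\mm^k\cO^p)=0.
\end{equation}
They do not depend on the way in which $t$ was written. Hence $\beta\colon U\times T\to M$ is a well defined $\cO$-bilinear map. Moreover,
\begin{equation}\label{eq_Ou}
\beta(U,Ju)\subset\cO u.
\end{equation}
Indeed, let $g\in J$. Since $u$ is constant, $\zeta(gu)=(\zeta g)u$. Since $\dim\cO u$ is constant on $\Sigma$, the element $g$ extends to a holomorphic family of elements of the annihilators, and $D_\xi(gu)=\dot g u$, where $\dot g$ is the derivative of this family.

{\bf Step 4:} We have $\dim T/U\geq Ns$.

We work in the $i$-th factor and omit the index $i$. Let
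$$K=\{v\in\C^N:\ \partial_vF\in U+\mm^k\cO^p\}.$$
Then $T/(U+\mm^k\cO^p)$ has dimension $N-\dim K$. Let $V_j\subset\cO^p$ be the space of vectors of homogeneous forms of degree $j$. We have $(U+\mm^k\cO^p)/U\cong V_k/(V_k\cap U)$, and it remains to show that this space has dimension at least $\dim K$.

Let $t\in V_k\cap U$. By (\ref{eq_beta}) the homomorphism $\beta(t,\cdot)$ vanishes on $U+\mm^k\cO^p$. So for $v\in K$ we get $\partial_vt=\beta(t,\partial_vF)=0$ in $M$. By (\ref{eq_top}) there is a nonzero linear form $\chi$ on $V_{k-1}$ which vanishes on $V_{k-1}\cap T$. The forms $\chi\circ\partial_v$, $v\in K$, vanish on $V_k\cap U$. They are nonzero for $v\neq0$, because $\partial_v\colon V_k\to V_{k-1}$ is onto. This proves the claim.

{\bf Step 5:} Counting conditions.

Since $k$ is not good, there is a nonzero linear form $\psi$ on $\cO u$ which vanishes on $R_\nu u$. For a polynomial $w\in R_\nu\cap J$ define, using (\ref{eq_Ou}), a linear form on $U\oplus(\C^N)^s$:
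$$L_w(t,v)=\psi\big(\beta(t,wu)-(\partial_vw)u\big).$$
It vanishes on $JT\oplus0$. Indeed, for $g\in J$ we have $\beta(gU,wu)\subset g\cO u=0$, $\beta(g\partial_jF,wu)=g(\partial_jw)u=0$ and $g\mm^k\subset\mm^{k+1}$.

Let $\xi\in T_f\Sigma$ and $v=dS(\xi)$. Since $\dim R_\nu u$ is constant, $w$ extends to a holomorphic family of polynomials in $R_\nu$ which annihilate $u$. As a family of elements of $\cO$ it has derivative $\dot w+\partial_vw$, where $\dot w\in R_\nu$. Therefore $L_w(dF(\xi),v)=\psi(\dot wu)=0$.

By (\ref{eq_onto}) the linear map
$$P\oplus(\C^N)^s\ni(\xi,v)\mapsto(\xi+\partial_vF,\ v)\in(\cO^p/JT)\oplus(\C^N)^s$$
is onto. The graph of $dS$ has codimension $e+Ns$ in the source. By (\ref{eq_dF}) it is mapped into the subspace of $(U/JT)\oplus(\C^N)^s$ on which all $L_w$ vanish. Comparing codimensions and using Step 4 we obtain
\begin{equation}\label{eq_count}
e\geq\dim M+\dim\{L_w:\ w\in R_\nu\cap J\}.
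\end{equation}

Consider the proper ideal $I=\{g\in\cO:\ \psi(g\cO u)=0\}\supset J$ and the space
$$A=\{w\in R_\nu:\ w,\partial_1w,\ldots,\partial_Nw\in I\}.$$
Suppose that $L_w=0$. Evaluating it at $(\zeta F,0)$ and at $(0,v)$ we get $\psi(g(\partial_jw)u)=0$ for all $g\in\cO$ and all $j$, so $w\in A$. Furthermore
$$\dim(R_\nu\cap J)=\dim R_\nu-\dim R_\nu u\geq\dim R_\nu-\dim M+1.$$
Thus the length of $M$ cancels in (\ref{eq_count}), and we get
$$e\geq1+\dim R_\nu/A.$$

If $\nu=1$, then $A=0$, because $I$ contains no nonzero constant. This gives $e\geq N+1$ in case (ii) and $e\geq N+2$ in case (iii), contrary to the assumptions.

In case (i) fix a monomial order which refines the degree. The form $g\mapsto\psi(gu)$ shows that $R_\nu$ does not map onto $\cO/I$. So some monomial of degree greater than $\nu$ is not a leading monomial of $I\cap\C[x]$, and neither are its divisors. Choose such divisors $\mu_0,\ldots,\mu_{\nu-1}$ of degrees $0,\ldots,\nu-1$. If $w\in A$ had the leading monomial $x_j\mu_i$, then $\partial_jw\in I$ would have the leading monomial $\mu_i$. Hence the $\nu N+1$ monomials $1$, $x_j\mu_i$ are linearly independent modulo $A$. So $e\geq\nu N+2$, which is again a contradiction.
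\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $P$ be the space of $c$-tuples of forms of degrees $d_1,\ldots,d_c$. Suppose that the theorem fails and take $b$, $\Sigma$ and $S(f)$ from Lemma \ref{lem_red}. Shrinking $\Sigma$ we may assume that $S(f)$ stays in a small neighborhood of a fixed tuple, inside an affine chart of $\PP^l$. A generic linear projection to $\C^N$ identifies this neighborhood in $Y_b$ with an open set $\Omega\subset\C^N$. The restriction of $P$ to $\Omega$ contains $R_{2\nu+3}^c$. By Proposition \ref{prop_key}(i) and Lemma \ref{lem_red}(a) we have $\phi(P)=\cN$ for some $f\in\Sigma$. This contradicts Lemma \ref{lem_red}(b).
\end{proof}

The linear subspaces of dimension $N$ and codimension $q$ depend on $(N+1)q$ parameters. Taking $\nu=q+1$ we obtain:

\begin{corollary}
Let $N\geq q-1$. The conclusion of Theorem \ref{th_main} holds for the family of all $N$-dimensional linear subspaces of $\PP^{N+q}$ whenever $d_1,\ldots,d_c\geq2q+5$.
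\end{corollary}

\begin{remark}\label{rem_opt}
{\rm For $N\geq2$ and $d\geq3$ there is a family with $\dim B=(d-2)N+3$ for which the conclusion fails for generic hypersurfaces of degree $d$. Indeed, being singular along a fixed line imposes $dN+1$ conditions on $R_d$, and by Bertini's theorem a generic such hypersurface has no other singular points. So the polynomials whose zero set is singular along some line form a set $\Sigma\subset R_d$ of codimension $(d-2)N+3$. Let $g$ be a generic point of $\Sigma$ and put
$$X_0=\Big\{(x,z):\ g(x)+\sum z_j\mu_j(x)=0\Big\},$$
where $\mu_j$ runs through the monomials of degree less than $d$. The restrictions of this equation to the graphs of affine maps $z=z(x)$ fill $R_d$. Let $B$ be a linear family of such graphs which corresponds to a complement of $T_g\Sigma$. For every $X$ close to $X_0$, some section $Y_b\cap X$ is singular along a line. But a Thom--Boardman mapping has at most $\dim B$ critical points in a fiber.}
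\end{remark}

For spheres and hyperplanes a shorter argument, close to that of \cite{math}, works in all degrees.

\begin{theorem}\label{th_spheres}
The conclusion of Theorem \ref{th_main} holds for the family of spheres of nonzero radius in $\C^l$, and for the family of hyperplanes, whenever $d_1,\ldots,d_c\geq2$.
\end{theorem}

\begin{proof}
Here $R_j$ refers to polynomials on $\C^l$. Let $B$ be the set of equations $q$ of the members of the family. It is open in $\sum x_i^2+R_1$, respectively in $R_1$. Suppose that transversality fails and apply Lemma \ref{lem_red}. The evaluation $\dot q\mapsto\dot q(x)$ identifies $\cN$ with a quotient algebra of $\cO_{X,S}/(q,dq(\theta_X))$, and $\omega(T_bB)$ with the image of $R_1$. Moreover $\phi(\xi)=\sum\lambda_i\xi_i$, where $\lambda_i=dq(\eta_i)$ and the fields $\eta_i$ satisfy $df_j(\eta_i)=\delta_{ij}$.

At each point of the support of $\cN$ the form $dq$ is nonzero and vanishes on $TX$. So a generic linear combination $\lambda$ of the $\lambda_i$ is a unit of $\cN$. By Lemma \ref{lem_red}(b) we have $\lambda R_2\subset R_1$ in $\cN$. Comparing dimensions we see that $R_1$ and $R_2$ have the same image. This image is then a subalgebra, so it equals $\cN$, a contradiction.
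\end{proof}

\begin{remark}
{\rm Our transversality statements hold also for generic real equations, since these lie in any given dense Zariski open set. For example, by Theorem \ref{th_spheres} the points at which a sphere touches a generic real complete intersection are affinely independent. For the nearest points on a hypersurface this was proved in \cite{glrs}. For hyperplane sections of hypersurfaces compare \cite{bru, ms}.}
\end{remark}

\section{The set \texorpdfstring{$\WC(X)$}{WC(X)} has Thom--Boardman singularities}\label{sec_WC}

Let $X=\{f_1=\ldots=f_c=0\}\subset\C^N$, where $\deg f_i=d_i\geq3$ and $2c\leq N$. Let $P$ be the space of all such systems $f$. The \emph{asymptotic spaces} of $X$ are the affine parts of the projective tangent spaces to $\ov X$ at its points at infinity. We denote their union by $\As(X)$.

We first add to $X^{(2)}$ the chords of infinite length. Let $Y$ be the quotient of $(\C^N\setminus0)\times\C$ by the free action $(v,\tau)\mapsto(\lambda v,\lambda^2\tau)$ of $\C^*$. Write $f_i(a+v)=\sum_kf_{i,k}(a,v)$, where $f_{i,k}$ is homogeneous of degree $k$ in $v$, and put
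$$G_i=\sum_j\tau^jf_{i,d_i-2j},\qquad H_i=\sum_j\tau^jf_{i,d_i-1-2j}.$$
These are sections of line bundles on $\cY=\C^N\times Y$. For fixed $a$ the map $f\mapsto(G,H)$ is an isomorphism from $P$ onto the space of all weighted forms of degrees $d_i$ and $d_i-1$. Any finite subset of $Y$ lies in a chart $\{\ell(v)=1\}\cong\C^N$, where $\ell$ is a linear form. The last coordinate $\tau$ of this chart has weight $2$, and $P$ becomes $\bigoplus(R_{d_i}\oplus R_{d_i-1})$.

For generic $f$ the variety $\cX_f=\{G=H=0\}$ is smooth. Let $\ov\Phi\colon\cX_f\to\C^N$ be the projection. For $\tau=1$ the equations say that $f(a+v)=f(a-v)=0$, and $v$ is defined up to sign. So the open set $\tau\neq0$ is $X^{(2)}$, and $\ov\Phi$ extends $\Phi$. We record three properties, for generic $f$.

(A) The mapping $\ov\Phi$ is proper over $\C^N\setminus X$. Indeed, $Y$ is compactified by the single point $(v,\tau)=(0,1)$, which satisfies the equations only if $a\in X$.

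(B) No component of $\cX_f$, and no component of the critical set of $\ov\Phi$, lies in $\{\tau=0\}$. Indeed, the $1$-jet of $(G,H)$ along $Y$ at a given point is arbitrary. So these two sets meet $\{\tau=0\}$ in dimensions at most $2n-1$ and $N-2$, while their components have dimensions at least $2n$ and $N-1$.

(C) If $N=2n$, then $\SDS(X)=\WC(X)\cup X\cup\As(X)$. Indeed, the diagonal contributes $X$ to the critical values. By (B) the non-properness set of $\Phi\colon X\times X\to\C^N$ is the image of $\cX_f\cap\{\tau=0\}$. For $\tau=0$ the equations say that $v$ is a point at infinity of $X$ and that $a$ lies in the tangent space at this point.

\begin{theorem}\label{th_WC}
Let $X^n\subset\C^N$, $n<N\leq 2n$, be a generic complete intersection of degrees at least $7$. Then $\WC(X)$ is an irreducible hypersurface. Outside $X$ it is the discriminant of a proper Thom--Boardman mapping, which is locally stable if $(2n,N)$ are nice dimensions. If $N=2n$, then $\SDS(X)=\WC(X)\cup X\cup\As(X)$.
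\end{theorem}

\begin{proof}
We have $d_i-1\geq6$ and the base $\C^N$ has dimension $N$. By Lemma \ref{lem_red} and Proposition \ref{prop_key}(ii), the mapping $\ov\Phi$ is transverse to any prescribed modular submanifold for generic $f$. In view of (A), (B) and (C), only the first statement remains to be proved. Let
$$K_f=\{(x,y)\in X\times X:\ x\neq y,\ T_xX+T_yX\neq\C^N\}.$$
The $2$-jets of $f$ at two points can be prescribed arbitrarily. Hence $\Phi$ has a fold point for some $f$, and then for all nearby $f$. So $K_f\neq\emptyset$ for generic $f$. Since $\Phi$ is a Thom--Boardman mapping, $K_f$ has pure dimension $N-1$ and the folds are dense in it. Thus $\WC(X)$ is a hypersurface.

Neither $x$ nor $y$ is constant on a component of $K_f$. Otherwise we would have $n=N-1$ and all tangent hyperplanes of $X$ would be parallel. So a generic point of any component of $K_f\times K_f$ consists of four distinct points.

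Let $\cK$ be the variety of triples $(f,x,y)$ such that $x\neq y$, $f(x)=f(y)=0$ and the $2c$ covectors $df_i(x)$, $df_i(y)$ are linearly dependent. If the generic $K_f$ were reducible, then $\cK\times_P\cK$ would have two components dominating $P$, and both would meet the open set on which the four points are distinct. But polynomials of degree $7$ have arbitrary $1$-jets at four distinct points, and the variety of dependent $2c$-tuples of covectors is irreducible. So this open set is irreducible, a contradiction.
\end{proof}

\begin{remark}\label{rem_cubic}
{\rm Some bound on the degrees is necessary. For a quadric hypersurface all chords through the center are critical. For the cubic
$$x_4+\sum_{i\geq3}x_i^2+x_1^3+x_2^3+x_1x_2x_3,\qquad N\geq4,$$
the conditions that $f(a)=0$ and that the Hessian of $f$ at $a$ has corank $2$ are satisfied transversally at $a=0$. So a generic cubic also has such a point $a$. There $H$ is half of the Hessian form, and the chords with midpoint $a$ which are parallel to its kernel form a curve of critical points. In both cases $\Phi$ is not a Thom--Boardman mapping.}
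\end{remark}

For the other affine equidistants we get the following algebraic version of \cite[Theorem 5.2]{drr}.

\begin{theorem}
Let $\lambda\neq0,1$, let $W$ be modular and let $X\subset\C^N$ be a generic complete intersection of degrees at least $17$. Then the mapping $X\times X\ni(x,y)\mapsto\lambda x+(1-\lambda)y$ is transverse to $W$ at all $s$-tuples of pairs which consist of $2s$ distinct points.
\end{theorem}

\begin{proof}
Put $\rho=\lambda/(\lambda-1)$. Outside the diagonal our mapping is the projection to $a$ of the variety $\{(a,v):\ v\neq0,\ f(a+v)=f(a+\rho v)=0\}$. The $2s$ points are distinct if and only if $S\cap\rho S=\emptyset$. Now apply Lemma \ref{lem_red} and Proposition \ref{prop_key}(iii).
\end{proof}

\section{\texorpdfstring{$\SDS(X)$}{SDS(X)} for a generic plane curve \texorpdfstring{$X$}{X}}

\begin{theorem}\label{th_plane}
Let $X\subset\C^2$ be a generic curve of degree $d\geq 3$ and let $m=d(d-1)$. Then $\SDS(X)$ consists of $X$, its $d$ asymptotes and the irreducible curve $\WC(X)$. The singularities of $\WC(X)$ are
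$$\kappa=\tfrac32\, m(m-3)\ \text{ cusps}\quad\text{and}\quad \delta=\tfrac12\, m(m-3)(m-6)\ \text{ nodes}.$$
It has degree $D=d(m-2)$ and genus $g=1+\frac12 m(2m-5)-d(m-2)$.
\end{theorem}

\begin{proof}
The decomposition of $\SDS(X)$ is property (C). We prove the rest in four steps.

{\bf Step 1:} The mapping $\ov\Phi$ is a Thom--Boardman mapping for all $d\geq3$.

Otherwise Lemma \ref{lem_red} gives a normal module $\cN$ in which $\phi(P)$ is a proper subspace of dimension at most $2$. Take a quotient of $\cN$ of minimal length onto which $P$ does not map. Its length is at most $3$. Its annihilator defines a subscheme $Z$ of a fiber of $\ov\Phi$. The length of $Z$ is at most $3$, since a commutative algebra of matrices of size at most $3$ has dimension at most $3$. In a chart with coordinates $(x,\tau)$ the space $R_{d-1}$ does not map onto $\cO_Z$.

But $R_4$ maps onto $\cO_Z$, and so does $R_2=\langle1,x,x^2,\tau\rangle$ unless $Z$ has length $3$ and lies on a line $x=\mathrm{const}$. Hence $d\leq4$ and $Z$ is of this kind. On this line $G$ and $H$ have degree at most $2$ in $\tau$, so they vanish identically. Then $X$ contains a line, which is impossible.

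Consequently the critical curve $K$ of $\ov\Phi$ is smooth. It is mapped birationally onto its image, and the only singularities which it produces are ordinary cusps and nodes.

{\bf Step 2:} The curve of parallel pairs.

We may assume that $\ov X$ is smooth with ordinary flexes, and that the line at infinity is generic with respect to it. Let $\gamma\colon\ov X\to\PP^1$ send a point to the direction of its tangent. This map has degree $m$. It is simply ramified at the $3d(d-2)$ flexes and at the $d$ points at infinity, and these $3m-2d$ points have distinct images. Its monodromy group is transitive and generated by transpositions, so it is $S_m$.

Let $C\to\PP^1$ be the smooth projective covering of degree ${m\choose2}$ given by the unordered pairs of points in the fibers of $\gamma$. It is connected. A transposition acts on the pairs with $m-2$ cycles of length $2$, so
\begin{equation}\label{eq_genus}
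2g-2=-m(m-1)+(3m-2d)(m-2).
\end{equation}
By (B) the curve $K$ is an open subset of $C$. So the midpoint map $\mu\colon C\to\PP^2$ is the normalization of $\ov{\WC(X)}$. This proves the irreducibility and the formula for the genus.

{\bf Step 3:} The degenerate pairs.

There are three kinds of points of $C$ which are not pairs of distinct finite points. Let $Q$ be a point at infinity of $X$. Choose affine coordinates $(x,y)$ in which its asymptote is $y=0$, and take $t=1/x$ as a local parameter at $Q$.

Near the pair $\{Q,Q\}$ the two points have parameters $t$ and $t'=-t+O(t^2)$. Hence $1/t+1/t'$ is bounded, and the midpoint has a finite limit. So $\{Q,Q\}$ is a point of $K$ with $\tau=0$, and it is covered by Step 1.

Next consider a pair $\{Q,(x_0,y_0)\}$, where $(x_0,y_0)$ is one of the other $m-2$ points of the fiber of $\gamma$. Here $t$ is a local parameter on $C$ and
$$\mu=\big(1/(2t)+O(1),\ y_0/2+O(t)\big).$$
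The numbers $y_0$ are distinct, since $Q$ lies on no bitangent. So $\ov{\WC(X)}$ has an ordinary point of multiplicity $m-2$ at $Q$, with branches transversal to the line at infinity. There are no other poles, hence $D=d(m-2)$.

Finally consider a doubled flex. The variety of triples consisting of a polynomial $f$, a point and a line with triple contact at this point is irreducible of dimension $\dim P$. So it suffices to examine the origin for a generic $f$ without the terms $1,x,x^2$. Locally $X$ is a graph $y=c_3x^3+c_4x^4+\ldots$, and $c_3c_4\neq0$, as the example $y+xy-x^3$ shows. In the coordinates $e_1=x_1+x_2$, $e_2=x_1x_2$ the curve of parallel pairs has the equation
$$3c_3e_1-4c_4e_2+\text{terms of higher order in } e_1,e_2=0.$$
Thus $e_1$ is a local parameter on $C$, and $\mu$ is an immersion at this point.

No other branch of $\WC(X)$ passes through the flex, because the fiber $\ov\Phi^{-1}(0)$ contains no critical points. For $d\geq4$ this follows from Bertini's theorem, since the homogeneous parts of $f$ of degrees $d$ and $d-1$ are arbitrary. For $d=3$ we have $H=y\ell$ and $G=f^{(3)}+\alpha\tau y$, with a generic linear form $\ell$, cubic form $f^{(3)}$ and constant $\alpha$. The fiber is then one reduced point.

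{\bf Step 4:} Counting cusps and nodes.

By Steps 1 and 3 the affine curve $\WC(X)$ has only ordinary cusps and nodes. The derivative of $\mu$ at a pair is parallel to the common tangent direction. Let $\ell$ be a generic linear form on $\C^2$. The differential $d(\ell\circ\mu)$ has $D$ double poles. Its zeros are simple: they are the $\kappa$ cusps and the ${m\choose2}$ pairs with direction $\ker\ell$. Hence $2g-2=\kappa+{m\choose2}-2D$, and (\ref{eq_genus}) gives $\kappa=\frac32m(m-3)$. The genus formula for plane curves reads
$${D-1\choose2}=g+\kappa+\delta+d{m-2\choose2}.$$
Substituting the values of $D$, $g$ and $\kappa$ and using $m=d(d-1)$, we obtain $\delta=\frac12m(m-3)(m-6)$.
\end{proof}

The first case is $d=3$:

\begin{corollary}
The Wigner caustic of a generic plane cubic is an irreducible curve of degree $12$ and genus $10$, with $27$ cusps and no nodes.
\end{corollary}

For comparison, the generic symmetry defect set of the same cubic in the sense of \cite{dfj} has degree $36$, with $108$ cusps and $360$ nodes.

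\end{document}
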